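\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\plo}{\underline{\pi}}
\newcommand{\pup}{\overline{\pi}}

\title{Solving Arctic Auctions with Convex Costs\\ as Fast as Transportation Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a deterministic, strongly polynomial algorithm that finds an exact competitive equilibrium of the Arctic auction with separable, stepwise increasing marginal costs. With $h$ bids and goods in total, it performs $O(h\log h)$ shortest-path computations and searches in the cost curves. If the curves have $K$ segments, it takes $O(h^3\log h+K)$ arithmetic operations; the best previous strongly polynomial bound was of order $h^5$ already for $K=\Theta(h)$. Given random access to the curves, the dependence on $K$ is only polylogarithmic, and for a fixed number of goods the running time is nearly linear in the number of bids. As a special case, the strongly polynomial bound for linear Fisher markets drops from $O(h^4\log h)$ to $O(h^3\log h)$. Apart from the searches, our bounds equal the classical bounds for the transportation problem, which we reduce to the auction. We also show that rational equilibria need not exist once separability is dropped, answering a question of Garg, Lock and Vazirani.
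\end{abstract}

\section{Introduction}

In Klemperer's Arctic product-mix auction \cite{Klemperer}, bidders with fixed budgets choose among substitute assets and may keep their money. The auction was devised for Iceland's blocked offshore accounts, and has since been put forward as a way to restructure sovereign debt \cite{Willems}. In both uses the seller states a marginal cost curve for each asset and compares the equilibria that arise from many choices of curves. An algorithm should therefore cope with many bids and with finely specified curves.

Suppose there are $m$ bids and $n$ goods, and that the marginal cost curves are step functions with $K$ segments in total. Let $h=m+n+1$, and let $e$ be $m$ plus the number of positive values in the bids. Garg, Lock and Vazirani \cite{GLV} found the first polynomial-time algorithm for this model. On inputs with $L$-bit numbers it uses
\[
O\bigl((m+K)\,mn\,(n+\log h)\,h^5\,(L+\log h)\bigr)
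\]
maximum flow computations. They asked whether a strongly polynomial algorithm exists, and whether their results survive when costs are not separable. Baldwin, Klemperer and Lock \cite{BKL} answered the first question. They turn each segment into a separate good with a buyback bid, and then run the $O(h^3(e+h\log h))$ algorithm of Garg, Taherijam and Vazirani \cite{GTV} for auctions without costs. The resulting bound is
\[
O\bigl((m+K)^3\,(mK+(m+K)\log(m+K))\bigr).
\]

Our main result, Theorem~\ref{thm:main}, is a strongly polynomial algorithm that uses
\begin{equation}\label{eq:main}
O\Bigl(h\log h\cdot\bigl(\min\{e+h\log h,\ n^2\log h\}+\kappa\log(2K)\bigr)\Bigr)
\end{equation}
arithmetic operations. Here $\kappa=\sum_j\log_2(2K_j)\le n\log_2(2K)$, where $K_j$ is the number of segments of good $j$. When $m$, $n$ and $K$ are comparable, this replaces $h^5$ by $h^3\log h$. The dependence on $K$ falls from quartic to polylogarithmic. For fixed goods and curves, the dependence on $m$ falls from quartic to $m\log^2m$.

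The bound is new even without costs. For linear Fisher markets it gives $O(h\log h\,(e+h\log h))$, which saves a factor of at least order $h$ over the strongly polynomial algorithms of Orlin \cite{OrlinFisher} and V\'egh \cite{Vegh}. The two terms of the minimum in \eqref{eq:main} yield exactly the bounds of Orlin \cite{OrlinFlow} and of Tokuyama and Nakano \cite{TN} for the transportation problem. That problem reduces to an auction of the same size (Proposition~\ref{prop:transport}), so a further speedup would carry over to it.

For non-separable costs we give a negative answer on rationality. With unit marginal costs and caps on total quantities, the unique equilibrium can have irrational prices and an allocation of exponential algebraic degree (Theorem~\ref{thm:irrational}).

Like the earlier strongly polynomial algorithms, ours routes money in units of a shrinking scale $\Delta$ and identifies arcs that carry many units. Those algorithms allow on the order of $h$ augmentations at each scale. For the transportation problem Orlin needs only $O(h\log h)$ augmentations altogether. He contracts the heavy arcs, and observes that a contracted node can be ignored until $\Delta$ comes down to its net supply, after which it is soon contracted again. In a market this argument meets an obstacle: the net supply of money in a contracted node depends on its price, so it can shrink along with $\Delta$ for arbitrarily many phases.

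We get past this with two ideas. First, in each phase we round all net supplies \emph{toward zero} and solve the rounded market exactly. We prove that the work is then governed by
\[
\sum_C\min\{1,\ |z^*_C|/\Delta\},
\]
where $z_C^*$ is the net supply of the contracted node $C$ \emph{at equilibrium}. The algorithm does not know $z^*_C$, but this number does not move, and so each node contributes only $O(\log h)$ over its lifetime. Second, we skip idle scales by maintaining the smallest $\Delta$ at which the rounded market needs no flow at all. A data structure does this with $O(\log h)$ amortized shortest-path computations per contraction.

\subsection{Related Work}

The algorithm of \cite{GLV} extends the balanced-flow method of Devanur, Papadimitriou, Saberi and Vazirani \cite{DPSV}, which Vazirani \cite{Vazirani} had adapted to Arctic auctions. For linear Fisher markets, Orlin's strongly polynomial bound is $O(h^4\log h)$ \cite{OrlinFisher} and V\'egh's is $O(h^4+h^2(e+h\log h)\log h)$ \cite{Vegh}. Interior point methods approximate Fisher equilibria faster \cite{JLSZ}, but their running times depend on the accuracy and on the sizes of the numbers.

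We build on several known ideas. Shmyrev \cite{Shmyrev} described Fisher equilibria as flows of money with convex costs, and networks governed by monotone curves are treated by Rockafellar \cite{Rockafellar}. Scaling and proximity for convex flows go back to Minoux \cite{Minoux} and to Hochbaum and Shanthikumar \cite{HS}. Charging work to contracted nodes is from \cite{OrlinFlow}, and jumps in the scale for markets appear in \cite{OrlinFisher,Vegh}. Our data structure adapts the dynamic closest-pair technique of Eppstein \cite{Eppstein} and Chan \cite{Chan} from pairs to walks. When there are few goods we keep a heap for each pair of goods, as is done for unbalanced transportation problems \cite{TN,Brenner}. Irrational equilibria are known in other markets with packing constraints \cite{JV}.

\subsection{Notation}

For a vector $z$ and an index set $X$, we write $z(X)=\sum_{v\in X}z_v$. Inequalities and maxima of vectors are coordinatewise. An algorithm is \emph{strongly polynomial} if its number of arithmetic operations and comparisons is polynomial in the number of input numbers, and all numbers it computes have polynomial bit length.

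\section{The Arctic Auction with Costs}

Let $B$ be the set of bids and $G$ the set of goods. Bid $i$ has a budget $m_i>0$ and values $u_{ij}\ge0$. At prices $p\in\R^G_{>0}$, it \emph{demands} the bundles $x_i\ge 0$ that maximize $\sum_j(u_{ij}-p_j)x_{ij}$ subject to $\sum_jp_jx_{ij}\le m_i$. Its \emph{maximum bang per buck} is $\alpha_i=\max_ju_{ij}/p_j$.

Good $j$ has breakpoints $0=b_{j0}<b_{j1}<\dots<b_{jK_j}$ and marginal costs $0\le d_{j1}<\dots<d_{jK_j}$, stored in sorted arrays. Its cost function $c_j$ has $c_j(0)=0$, has slope $d_{jk}$ between $b_{j,k-1}$ and $b_{jk}$, and is infinite beyond $b_{jK_j}$. The seller's cost is $c(y)=\sum_jc_j(y_j)$. We put $d_{j,K_j+1}=\infty$ and $K=\sum_jK_j$. All data are rational, and $d_{j1}=0$ is allowed. We assume that every good has positive value to some bid, since other goods can be discarded.

\begin{definition}
Prices $p>0$ and bundles $(x_i)_{i\in B}$ form a \emph{competitive equilibrium} if each bid $i$ demands $x_i$, and $y=\sum_ix_i$ maximizes $p\cdot y-c(y)$ over $\R^G_{\ge0}$.
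\end{definition}

The following description is immediate from the definitions; see also \cite[Lemmas 1 and 2]{GLV}.

\begin{lemma}\label{lem:demand}
Bid $i$ demands an affordable bundle if and only if the bundle contains only goods with $u_{ij}/p_j=\max\{1,\alpha_i\}$ and, in case $\alpha_i>1$, costs exactly $m_i$. The profit-maximizing quantities of good $j$ form the interval $[b_{j,k-1},b_{jk}]$ if $p_j=d_{jk}$, and the single point $b_{jk}$ if $d_{jk}<p_j<d_{j,k+1}$.
\end{lemma}

\subsection{Failure of Rationality without Separability}

Separable costs admit rational equilibria \cite{GLV}. Before turning to the algorithm, we show that this is lost under very simple non-separable costs. A \emph{cap} is an upper bound on the total quantity sold of a set of goods, such as all bonds of one maturity or one currency. Bundles that violate a cap have infinite cost.

\begin{theorem}\label{thm:irrational}
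Given positive non-square integers $N_1,\dots,N_r$, one can construct in polynomial time an auction with integer data, $2r+1$ goods and as many bids, unit marginal costs and $r+1$ caps, whose competitive equilibrium is unique. In this equilibrium $2r$ prices are irrational, and one allocated quantity differs from $\sum_k\sqrt{N_k}$ by a known integer.
\end{theorem}

\begin{proof}
Let $t_k=\lceil\sqrt{N_k}\rceil\ge2$. The goods are $0$ and $k,k'$ for $k=1,\dots,r$. The caps are $y_k+y_{k'}\le1$ for each $k$, and $y_0+\sum_ky_k\le r$. Each good has one bid, which values only that good. The bids and the claimed equilibrium are as follows.
\[
\begin{array}{c|cc|cc}
\text{good}&\text{value}&\text{budget}&\text{price}&\text{quantity}\\\hline
k&2t_k&t_k^2-N_k&\sqrt{N_k}+t_k&t_k-\sqrt{N_k}\\
k'&2t_k&N_k-(t_k-1)^2&\sqrt{N_k}+t_k-1&\sqrt{N_k}-t_k+1\\
0&2&2r&2&r-\sum_k(t_k-\sqrt{N_k})
\end{array}
\]
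The bids for $k$ and $k'$ face prices below their values and spend their budgets. The bid for $0$ is indifferent, and $0<y_0<r$. At these prices, the profit from a bundle $\hat y$ within the caps is
\[
\Bigl(\hat y_0+\sum_k\hat y_k\Bigr)+\sum_k(p_{k'}-1)(\hat y_k+\hat y_{k'}).
\]
As $p_{k'}>1$, it is maximal exactly when all caps are tight, which holds for $y$. So the table gives an equilibrium.

Let $(\hat p,\hat y)$ be any equilibrium. Adding the two inequalities that express the seller's optimality gives $\sum_j(\hat p_j-p_j)(\hat y_j-y_j)\ge0$. For each good $j$, its bid demands more than $y_j$ at any price below $p_j$, and less than $y_j$ at any price above $p_j$. Hence $\hat p=p$. The demands now determine $\hat y_k$ and $\hat y_{k'}$, and the last cap determines $\hat y_0$.
\end{proof}

If the $N_k$ are the first $r$ primes, then $y_0$ has algebraic degree $2^r$ \cite{Besicovitch}. In general, comparing an equilibrium quantity with an integer is at least as hard as the sum-of-square-roots problem. From now on, costs are separable.

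\section{Solving Arctic Auctions by Rounding and Contraction}

\subsection{Preliminaries}

\paragraph{The money network.}
The network has the $h$ nodes $B\cup G\cup\{0\}$, where node $0$ stands for cash. We call the goods and cash \emph{items}. There is an arc $(i,j)$ of \emph{gain} $u_{ij}$ whenever $u_{ij}>0$, and an arc $(i,0)$ of gain $u_{i0}=1$ for every bid $i$. This makes $e$ arcs.

A price vector assigns a number $p_v>0$ to every node, bids included. It is \emph{feasible} if $p_{v'}\ge u_ap_v$ for each arc $a=(v,v')$, and $a$ is \emph{tight} if equality holds. A \emph{flow} is any nonnegative vector $f$ on the arcs. Its \emph{net outflow} $z_v$ at $v$ is the flow leaving $v$ minus the flow entering $v$. We call $p$ and $f$ \emph{compatible} if $p$ is feasible and only tight arcs carry flow.

Each node has a curve that lists its acceptable net outflows at each price.

\begin{definition}
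A \emph{balance curve} is specified by a number $\mu\ge0$, \emph{critical prices} $0<\theta_0<\dots<\theta_k$ and \emph{slopes} $0\le s_1\le\dots\le s_k$. Put $s_0=-\infty$ and $s_{k+1}=\infty$, and let
\[
\beta(x)=\begin{cases}
\{\mu-s_lx\}&\text{if }\theta_{l-1}<x<\theta_l,\\
\{\mu-yx : y\in\R,\ s_l\le y\le s_{l+1}\}&\text{if }x=\theta_l.
\end{cases}
\]
Outside the \emph{range} $[\theta_0,\theta_k]$, the set $\beta(x)$ is empty. A \emph{network equilibrium} is a compatible pair $(p,f)$ with $z_v\in\beta_v(p_v)$ for every node $v$.
\end{definition}

A balance curve has a closed graph, takes every real value, and is nonincreasing:
\begin{equation}\label{eq:mono}
z\in\beta(x),\quad z'\in\beta(x'),\quad x<x'\qquad\Longrightarrow\qquad z\ge z'.
\end{equation}

Let $u_{\min}\le1\le u_{\max}$ be the extreme gains, and let $d_{\min}$ be the least positive marginal cost, or $\infty$ if there is none. Set
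\[
\eta=\frac12\min\Bigl\{u_{\min},\ d_{\min},\ \frac{u_{\min}\min_im_i}{u_{\max}\sum_jb_{jK_j}}\Bigr\},
\qquad
\omega=2\max\{u_{\max},\ \max_jd_{jK_j}\}.
\]
We use the following curves.
\begin{itemize}
\item Cash has $\mu=0$ and the single critical price $1$, so $\beta_0(1)=\R$.
\item Bid $i$ has $\mu=m_i$, critical prices $\eta/(2u_{\max})$ and $2$, and slope $0$.
\item Good $j$ has $\mu=0$, critical prices $\max\{d_{j1},\eta\},d_{j2},\dots,d_{jK_j},\omega$, and slopes $b_{j1},\dots,b_{jK_j}$.
\end{itemize}
The lowest critical prices $\theta_{v,0}$ satisfy
\begin{equation}\label{eq:slack}
u_{ij}\,\theta_{i,0}<\theta_{j,0}\qquad\text{for every arc }(i,j).
\end{equation}

\begin{lemma}\label{lem:network}
If $(p,f)$ is a network equilibrium, then the prices of the goods and the quantities $x_{ij}=f_{ij}/p_j$ (zero if there is no arc) form a competitive equilibrium.
\end{lemma}

\begin{proof}
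For a bid $i$ we have $p_i\le p_0=1<2$, so $z_i\ge m_i$ and some arc leaving $i$ is tight. Thus $p_i=1/\max\{1,\alpha_i\}$. By \eqref{eq:slack}, $p_i>\theta_{i,0}$, so $z_i=m_i$. Money goes to cash only if $p_i=1$. By Lemma~\ref{lem:demand}, bid $i$ demands its bundle.

For a good $j$, let $y_j=-z_j/p_j\ge0$. By Lemma~\ref{lem:demand}, the condition $z_j\in\beta_j(p_j)$ makes $y_j$ profit-maximizing unless $p_j\in\{\eta,\omega\}$. If $p_j=\omega$, then $y_j\ge b_{jK_j}>0$ although no arc into $j$ is tight, which is impossible. It follows that $y_k\le b_{kK_k}$ for all goods $k$. If $p_j=\eta$, take a bid $i$ with $u_{ij}>0$. Then $p_i\le\eta/u_{\min}<1$, so $i$ spends all of $m_i$ on goods of price at most $\eta u_{\max}/u_{\min}$. By the choice of $\eta$, these goods earn at most $m_i/2$ in total, a contradiction.
\end{proof}

\paragraph{Perturbation.}
Number the nodes $0,\dots,h-1$, starting with cash, and multiply the critical prices of node $v$ by $1+v\eps$. For all sufficiently small $\eps>0$, inequality \eqref{eq:slack} persists and the network is \emph{generic}: under no price vector are two distinct nodes at critical prices joined by an undirected path of tight arcs. Indeed, each of the finitely many choices of a simple path and two critical prices is consistent with at most one value of $\eps$. We describe and analyze the algorithm for such an $\eps$. Section~\ref{sec:bits} explains how to keep $\eps$ symbolic.

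Let $\Phi_v$ be a concave function, defined on the logarithms of the prices in the range of $v$, whose superdifferential at $t$ is $\beta_v(\exp t)$.

\begin{lemma}\label{lem:program}
With or without the perturbation, a network equilibrium exists. The equilibrium price vectors are the maximizers of $\sum_v\Phi_v(\log p_v)$ among feasible price vectors within the ranges.
\end{lemma}

\begin{proof}
In the variables $\log p_v$, the domain is a polytope, which is nonempty by \eqref{eq:slack}. The objective extends to a finite concave function. So the maximum is attained, and the Karush--Kuhn--Tucker conditions are necessary and sufficient. With $f_a$ as the multiplier of the constraint $\log p_{v'}-\log p_v\ge\log u_a$, they say that $(p,f)$ is a network equilibrium. The multipliers of the range constraints account for the rays at the two ends of each curve.
\end{proof}

For the analysis, fix an equilibrium $(p^*,f^*)$ of the perturbed network, with net outflows $z^*$.

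\paragraph{Contraction.}
The algorithm groups nodes into \emph{clusters}, which are initially singletons. \emph{Contracting} an arc merges the clusters of its ends and fixes their price ratio so that the arc is tight. A cluster $C$ has one price $x$, that of a representative node, and each $v\in C$ then has price $w_vx$ for a fixed weight $w_v$. Its curve is the Minkowski sum
\[
\beta_C(x)=\sum_{v\in C}\beta_v(w_vx).
\]
An arc $a=(v,v')$ between different clusters gets gain $u_aw_v/w_{v'}$. Arcs inside a cluster are deleted with their flow. Net outflows add up under contraction.

A contracted network is \emph{admissible} if all contracted arcs are tight at $p^*$. In that case the weights in each cluster are proportional to $p^*$, so the rescaled ranges of its members intersect. Hence $\beta_C$ is a balance curve, and each of its critical prices comes from a critical price of a member. An admissible network is therefore generic, and $(p^*,f^*)$ induces an equilibrium of it with net outflows $z_C^*=z^*(C)$.

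\subsection{An Overview of the Algorithm}

Let $\plo_C(z)$ and $\pup_C(z)$ be the least and the greatest price $x$ with $z\in\beta_C(x)$. Put $\pi_C(z)=\plo_C(z)$ for $z>0$ and $\pi_C(z)=\pup_C(z)$ for $z<0$. All three functions are nonincreasing by \eqref{eq:mono}.

\paragraph{Rounding toward zero.}
Fix a scale $\Delta>0$. For $z\in\Delta\Z$, define
\[
z^-=\begin{cases}z&\text{if }z>0,\\ z-\Delta&\text{if }z\le0,\end{cases}
\qquad\qquad
z^+=\begin{cases}z+\Delta&\text{if }z\ge0,\\ z&\text{if }z<0.\end{cases}
\]
Up to its endpoints, $[z^-,z^+]$ is the set of reals that become $z$ when rounded toward zero to a multiple of $\Delta$. Note that $z^\pm\ne0$ and $(z+\Delta)^-=z^+$. The reason for rounding in this way is that, for every real $y$,
\begin{equation}\label{eq:round}
z^-\le y\ \Longrightarrow\ z-y\le\min\{\Delta,|y|\},
\qquad
y\le z^+\ \Longrightarrow\ y-z\le\min\{\Delta,|y|\}.
\end{equation}
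For the first implication, $z>0$ gives $z-y\le0$, while $z\le0$ gives both $z-y\le\Delta$ and $z-y\le-y$. The second is symmetric.

\begin{definition}
For a flow $f$ with values in $\Delta\Z$ and net outflows $z$, let
\[
\ell_C=\pi_C(z_C^+)\qquad\text{and}\qquad r_C=\pi_C(z_C^-),
\]
so that $\ell\le r$. If $p$ is compatible with $f$ and $\ell\le p\le r$, then $(p,f)$ is a \emph{$\Delta$-equilibrium}.
\end{definition}

\paragraph{The inner loop.}
The \emph{residual graph} of $f$ contains every arc, and the reverse of every arc with positive flow. A reverse arc has the reciprocal gain, and the gain of a walk is the product of the gains of its arcs. A vector $p$ is compatible with $f$ exactly when $p_D\ge\gamma p_C$ for each residual arc from $C$ to $D$ of gain $\gamma$. These vectors are closed under scaling and under maxima. If one exists, then no residual cycle has gain above $1$, and the least compatible vector $p\ge\ell$ is
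\begin{equation}\label{eq:least}
p_D=\max\{\gamma\,\ell_C:\ \text{some residual path from $C$ to $D$ has gain }\gamma\}.
\end{equation}
Paths without arcs are included. Any known compatible vector serves as a potential, so \eqref{eq:least} takes one run of Dijkstra's algorithm, with products in place of sums.

If $p\le r$, we have a $\Delta$-equilibrium. Otherwise we choose $D$ to maximize $p_D/r_D$ and send $\Delta$ units along a path that attains \eqref{eq:least}. We call this an \emph{augmentation} with \emph{source} $C$ and \emph{sink} $D$. We have $C\ne D$ because $\ell_D\le r_D<p_D$. The path is tight, so $p$ remains compatible with the flow.

\paragraph{The outer loop.}
The next scale is chosen by looking at the network with no flow. Consider a directed walk from $C$ to $D$ of gain $\gamma$, without reverse arcs. Its \emph{value} is the least $\Delta\ge0$ such that
\begin{equation}\label{eq:value}
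\gamma\,\plo_C(\Delta)\le\pup_D(-\Delta).
\end{equation}
The \emph{imbalance} $\delta$ of the network is the largest value of a walk. We normally halve $\Delta$, but we \emph{jump} to $\Delta=\delta$ and discard the flow if that gives a scale at least as small. Each iteration of the outer loop, called a \emph{phase}, ends by contracting the arcs with flow above $h\Delta$. Algorithm~\ref{alg:main} gives the details.

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\State Build the perturbed money network. Set $p_v\gets\theta_{v,0}$ for all $v$, $f\gets0$ and $\Delta\gets\infty$.
\While{the imbalance $\delta$ of the current network is positive}
  \State \textbf{if} $\delta\le\Delta/2$ \textbf{then} set $\Delta\gets\delta$ and $f\gets0$, \textbf{else} set $\Delta\gets\Delta/2$.
  \Loop
    \State Update $\ell$ and $r$, and compute $p$ by \eqref{eq:least}.
    \State Let $\lambda=\max_Dp_D/r_D$. If $\lambda\le1$, leave the inner loop.
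    \State For a maximizer $D$, send $\Delta$ units along a path to $D$ that attains \eqref{eq:least}.
  \EndLoop
  \State While some arc $a$ has $f_a>h\Delta$, contract it.
\EndWhile
\State Let $p$ be the least feasible vector with $p_C\ge\plo_C(0)$ for all $C$.
\State Expand $p$ to the original nodes and set $\eps=0$.
\State Find a flow $f$ on the tight arcs with $z_v\in\beta_v(p_v)$ for all $v$.
\State \Return the prices of the goods and $x_{ij}=f_{ij}/p_j$.
\end{algorithmic}
\caption{Rounding and contraction for Arctic auctions with costs.}
\label{alg:main}
\end{algorithm}

Only arcs that are tight at $p$ get contracted. So throughout the two loops, $p$ is compatible with $f$ and all flow values are multiples of $\Delta$.

\subsection{Properties of the Algorithm}

The three lemmas below concern an admissible network. The first justifies the jumps and the stopping rule.

\begin{lemma}\label{lem:imbalance}
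The imbalance is well defined, and $\delta\le\max_C|z_C^*|$. Let $p$ be the least feasible vector with $p_C\ge\plo_C(\delta)$ for all $C$. Then $(p,0)$ is a $\delta$-equilibrium if $\delta>0$, and a network equilibrium if $\delta=0$.
\end{lemma}

\begin{proof}
As $\Delta$ grows, the left side of \eqref{eq:value} is nonincreasing and the right side is nondecreasing. Both are right-continuous, because the curves are closed. For $Z=\max_C|z^*_C|$, property \eqref{eq:mono} and the feasibility of $p^*$ give
\[
\gamma\,\plo_C(Z)\le\gamma p_C^*\le p_D^*\le\pup_D(-Z).
\]
So every walk has a value, and it is at most $Z$. Removing a cycle from a walk does not lower its gain, so the largest value is attained by a path. By \eqref{eq:least} and \eqref{eq:value}, we have $\plo_C(\delta)\le p_C\le\pup_C(-\delta)$ for all $C$. For $\delta>0$, this is the definition of a $\delta$-equilibrium with zero flow. For $\delta=0$, it gives $0\in\beta_C(p_C)$.
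\end{proof}

The other two lemmas are the core of the analysis. Both are stated in terms of the \emph{load}
\[
\Psi=\sum_C\min\{1,\ |z_C^*|/\Delta\}\le h,
\]
where the sum runs over the current clusters.

\begin{lemma}\label{lem:prox}
Every $\Delta$-equilibrium $(p,f)$ satisfies $\|z-z^*\|_1\le2\Delta\Psi$. Moreover, every arc with $f_a>h\Delta$ is tight at $p^*$.
\end{lemma}

\begin{proof}
Decompose $f-f^*$ into weighted simple paths and cycles that traverse an arc forward only if $f_a>f_a^*$, and backward only if $f_a<f_a^*$. Paths start only at clusters with $z_C>z_C^*$, and the paths starting at $C$ have total weight $z_C-z_C^*$. The symmetric statement holds for their ends.

An arc traversed forward is tight at $p$, and an arc traversed backward is tight at $p^*$. Both vectors are feasible, so the ratio $p_C/p_C^*$ never increases along a path or cycle. Where it stays constant, the arc is tight at both vectors. In particular, all arcs on the cycles are tight at $p^*$.

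We claim that every path of the decomposition, say from $C$ to $D$, satisfies
\begin{equation}\label{eq:ends}
z_C^-\le z_C^*\qquad\text{or}\qquad z_D^*\le z_D^+.
\end{equation}
Otherwise, \eqref{eq:mono} gives $p_C\le\pi_C(z_C^-)\le p_C^*$ and $p_D\ge\pi_D(z_D^+)\ge p_D^*$. Since the ratio never increases, all of these are equalities and the path is tight at $p^*$. Then $\beta_C(p_C^*)$ contains the two distinct values $z_C^-$ and $z_C^*$, so $p_C^*$ is a critical price. So is $p_D^*$, for the same reason. This contradicts genericity.

Charge each path to an end at which \eqref{eq:ends} holds. By \eqref{eq:round}, cluster $C$ is charged a weight of at most $\min\{\Delta,|z_C^*|\}$. Hence the total weight of the paths, which equals $\frac12\|z-z^*\|_1$, is at most $\Delta\Psi$. An arc that is not tight at $p^*$ has $f_a^*=0$ and lies on none of the cycles, so $f_a\le\Delta\Psi\le h\Delta$.
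\end{proof}

\begin{lemma}\label{lem:augment}
If the inner loop starts from a flow with net outflows $z$, then it reaches a $\Delta$-equilibrium after at most
\[
\Psi+\frac{\|z-z^*\|_1}{2\Delta}
\]
augmentations.
\end{lemma}

\begin{proof}
Let $p^k$ and $\lambda_k>1$ be the values of $p$ and $\lambda$ at the $k$th augmentation. Define
\[
q^1=p^1/\lambda_1,\qquad q^k=\max\{q^{k-1},\ p^k/\lambda_k\}.
\]
We show by induction that, both before and after the $k$th augmentation,
\begin{equation}\label{eq:inv}
q^k\text{ is compatible with the flow},\qquad q^k\le r,\qquad \ell\le\lambda_kq^k.
\end{equation}
Before the augmentation, $p^k/\lambda_k$ has all three properties, and $q^{k-1}$ has the first two if $k>1$. So $q^k$ has all three. Let the augmenting path run from $C$ to $D$ with gain $\gamma$. Then
\[
r_D\ge q_D^k\ge\gamma q_C^k\ge\gamma\ell_C/\lambda_k=p_D^k/\lambda_k=r_D.
\]
Thus the path is tight at $q^k$, and before the augmentation
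\begin{equation}\label{eq:before}
\ell_C=\lambda_kq_C^k\qquad\text{and}\qquad r_D=q_D^k.
\end{equation}
Since $(z+\Delta)^-=z^+$, the new $r_C$ is the old $\ell_C$, and the new $\ell_D$ is the old $r_D$. So after the augmentation
\begin{equation}\label{eq:after}
\ell_C\le r_C=\lambda_kq_C^k\qquad\text{and}\qquad r_D\ge\ell_D=q_D^k.
\end{equation}
No other bound changes, and \eqref{eq:inv} follows.

The vectors $q^k$ are nondecreasing in $k$. We check that the vectors $\lambda_kq^k$ are nonincreasing. By \eqref{eq:inv} and the minimality of $p^{k+1}$, we have $p^{k+1}\le\lambda_kq^k\le\lambda_kr$. Hence $\lambda_{k+1}\le\lambda_k$, and
\[
\lambda_{k+1}q^{k+1}=\max\{\lambda_{k+1}q^k,\ p^{k+1}\}\le\lambda_kq^k.
\]
Together with \eqref{eq:after}, this gives the following, both before and after the $k$th augmentation. A cluster whose latest role as an end was that of a source has $r_C\ge\lambda_kq_C^k>q_C^k$. A cluster whose latest role was that of a sink has $\ell_D\le q_D^k<\lambda_kq_D^k$. By \eqref{eq:before}, no cluster ever changes its role.

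Now fix $k$. Let $S$ and $T$ be the disjoint sets of sources and sinks of the first $k$ augmentations, and let $\hat z$ be the net outflows after them. Put
\[
X=\{C: q_C^k<p_C^*\}.
\]
No arc that is tight at $q^k$ leaves $X$, and no arc that is tight at $p^*$ enters $X$. Therefore $\hat z(X)\le0\le z^*(X)$.

For $C\in S\setminus X$ we have $\pi_C(\hat z_C^-)=r_C>q_C^k\ge p_C^*$, so $\hat z_C^-\le z_C^*$ by \eqref{eq:mono}. For $D\in T\cap X$ we have $\pi_D(\hat z_D^+)=\ell_D\le q_D^k<p_D^*$, so $z_D^*\le\hat z_D^+$. Let $Y=(X\setminus T)\cup S$. By \eqref{eq:round},
\[
(\hat z-z^*)(Y)=(\hat z-z^*)(X)+(\hat z-z^*)(S\setminus X)+(z^*-\hat z)(T\cap X)\le\Delta\Psi.
\]
The set $Y$ contains all sources and no sink, and the entries of $z^*-z$ sum to zero. Hence
\[
k\Delta=(\hat z-z)(Y)\le\Delta\Psi+(z^*-z)(Y)\le\Delta\Psi+\tfrac12\|z-z^*\|_1.\qedhere
\]
\end{proof}

\section{Correctness of the Algorithm}

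By Lemma~\ref{lem:prox} and induction over the phases, the network is always admissible. The lemmas above therefore apply throughout the run. It remains to undo the contractions and the perturbation.

\begin{proposition}\label{prop:correct}
When the outer loop ends, the expanded vector $p$ is an equilibrium price vector of the perturbed network. If it is given by a single affine function $p(\eps)$ for all small $\eps>0$, then the final flow exists and the algorithm returns a competitive equilibrium.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:imbalance}, $(p,0)$ is an equilibrium of the contracted network. As in Lemma~\ref{lem:program}, the expanded vector then maximizes $\sum_v\Phi_v(\log p_v)$ among the feasible vectors in which the contracted arcs are tight. The deleted arcs impose no extra constraint, since the price ratios inside a cluster are those of $p^*$. The vector $p^*$ is among the competitors and is a global maximizer. So $p$ is a global maximizer too, and Lemma~\ref{lem:program} gives the first claim.

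For small $\eps>0$, neither the set of tight arcs nor the position of $p_v(\eps)$ among the critical prices of $v$ depends on $\eps$. The conditions on an equilibrium flow thus form a fixed system of weak linear inequalities in $(f,\eps)$. Its projection to the $\eps$-axis is closed and contains all small $\eps>0$, so it contains $0$. At $\eps=0$ the prices are still feasible, tight arcs stay tight, and the limit of $\beta_v(p_v(\eps))$ lies in the unperturbed set $\beta_v(p_v(0))$. So the final flow exists, and Lemma~\ref{lem:network} applies.
\end{proof}

The hypothesis on $p(\eps)$ is verified in Section~\ref{sec:bits}.

\section{The Running Time}

\begin{theorem}\label{thm:main}
Consider an Arctic auction with $m$ bids, $n$ goods and stepwise increasing marginal costs. Let $h=m+n+1$, $e=m+|\{(i,j)\in B\times G:u_{ij}>0\}|$, $K=\sum_jK_j$ and $\kappa=\sum_j\log_2(2K_j)$. Algorithm~\ref{alg:main} has a deterministic, strongly polynomial implementation that computes an exact competitive equilibrium with
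\[
O\Bigl(h\log h\cdot\bigl(\min\{e+h\log h,\ n^2\log h\}+\kappa\log(2K)\bigr)\Bigr)
\]
arithmetic operations and comparisons. In particular, this number is $O(h^3\log h+K)$.
\end{theorem}

We count the iterations, show how to maintain the imbalance, bound the work per iteration, and then bound the sizes of the numbers.

\subsection{Counting Phases and Augmentations}

\begin{proposition}\label{prop:count}
The algorithm performs $O(h\log h)$ phases and $O(h\log h)$ augmentations.
\end{proposition}

\begin{proof}
Let $\Delta_t$ and $\Psi_t$ be the scale and the load in phase $t$. We first show that $\sum_t\Psi_t=O(h\log h)$ over any finite initial sequence of phases.

Suppose that cluster $C$ is present in phase $t$ and is not merged at its end. Then all its arcs carry at most $h\Delta_t$, so $|z_C|\le eh\Delta_t$. Lemma~\ref{lem:prox} gives $|z_C^*|\le(e+2)h\Delta_t$. The scale at least halves in every phase. Counting backward from the last phase in which $C$ is present, its total contribution to the loads is therefore at most
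\[
1+\sum_{k\ge0}\min\{1,\ (e+2)h\,2^{-k}\}=O(\log h).
\]
Fewer than $2h$ clusters are ever formed, which proves the bound on $\sum_t\Psi_t$.

In every phase $\Delta_t\le\delta\le\max_C|z_C^*|$, by the choice of the scale and Lemma~\ref{lem:imbalance}. So $\Psi_t\ge1$, and there are $O(h\log h)$ phases.

A phase that begins with a jump makes no augmentation, by Lemma~\ref{lem:imbalance}. Any other phase has $\Delta_t=\Delta_{t-1}/2$. Contraction does not increase $\|z-z^*\|_1$, so by Lemma~\ref{lem:prox} such a phase starts with $\|z-z^*\|_1\le4\Delta_t\Psi_{t-1}$. By Lemma~\ref{lem:augment}, it makes at most $\Psi_t+2\Psi_{t-1}$ augmentations. Summing over $t$ completes the proof.
\end{proof}

\subsection{Maintaining the Imbalance}

A cluster either is a single bid, which we call \emph{lone}, or contains an item, in which case we call it \emph{main} and take an item as its representative. There are at most $n+1$ main clusters. We never build their curves explicitly. For each one we store the weights of its items, the total budget of its bids, and the intersection of the rescaled ranges of its bids. A contraction updates these data in $O(n)$ operations.

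The critical prices of all main clusters then lie in $O(n)$ rescaled sorted arrays with $O(K)$ entries in total. By binary search, $O(\kappa)$ operations suffice to evaluate the curve of every main cluster at one point each.

We use a standard way to locate the threshold of a monotone predicate among the entries of several sorted arrays; compare \cite{FJ}. Take the median of the remaining part of each array, weight it by the length of that part, and test the weighted median of these medians. This discards at least a quarter of the remaining entries, so $O(\log(2K))$ tests suffice. To compute $\plo_C(z)$ or $\pup_C(z)$, we search the arrays of $C$ in this way and then solve one linear equation. Doing so for all main clusters takes $O(\kappa\log(2K))$ operations.

Lone bids are easy to account for. Let $\delta'$ be the largest value of a walk that visits only main clusters. Then
\begin{equation}\label{eq:lone}
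\delta=\max\bigl(\{\delta'\}\cup\{m_i: i\text{ is lone}\}\bigr).
\end{equation}
To see this, note that a lone bid $i$ has no entering arc and can only start a walk. For $\Delta<m_i$ we have $\plo_i(\Delta)\ge2$, so the arc from $i$ to cash has value at least $m_i$. For $\Delta\ge m_i$ we have $\plo_i(\Delta)=\theta_{i,0}$. By \eqref{eq:slack}, a walk from $i$ then satisfies \eqref{eq:value} whenever the walk without its first arc does.

A \emph{query} $(M,A)$ consists of a set $A$ of main clusters and a \emph{pivot} $M\in A$. It returns the largest value of a walk through $M$ with both ends in $A$, together with the ends of such a walk.

\begin{lemma}\label{lem:query}
A query takes two shortest-path computations and $O(\kappa\log(2K))$ further operations.
\end{lemma}

\begin{proof}
Compute the largest gain $\gamma_C$ of a walk from $C$ to $M$, and the largest gain $\gamma'_D$ of a walk from $M$ to $D$. For those $C,D\in A$ for which such walks exist, let
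\[
\varphi_C(x)=\min\{\Delta\ge0:\gamma_C\,\plo_C(\Delta)\le x\},\qquad
\psi_D(x)=\min\{\Delta\ge0:\gamma'_Dx\le\pup_D(-\Delta)\},
\]
with $\min\emptyset=\infty$. Explicitly, $\varphi_C(x)=\max\{0,\inf\beta_C(x/\gamma_C)\}$ if $x/\gamma_C$ is in the range of $C$, while $\varphi_C$ is $\infty$ to the left of the range and $0$ to the right. Likewise $\psi_D(x)=\max\{0,-\sup\beta_D(\gamma'_Dx)\}$ in the range, with $0$ to the left and $\infty$ to the right.

The function $\varphi=\max_C\varphi_C$ is nonincreasing and right-continuous, and $\psi=\max_D\psi_D$ is nondecreasing and left-continuous. By \eqref{eq:value}, the best walk from $C$ through $M$ to $D$ has value $\min_x\max\{\varphi_C(x),\psi_D(x)\}$. Put
\[
x^*=\inf\{x:\varphi(x)\le\psi(x)\},\qquad \Delta^*=\max\{\varphi(x^*),\psi(x^*)\}.
\]
Here $0<x^*<\infty$, and every walk under consideration has value at most $\Delta^*$.

Suppose $\Delta^*=\varphi(x^*)$. Taking limits from the right gives $\psi(x^*+)\ge\varphi(x^*)$. Choose $C$ with $\varphi_C(x^*)=\Delta^*$ and $D$ with $\psi_D(x^*+)\ge\Delta^*$. Then $\varphi_C\ge\Delta^*$ up to and including $x^*$, and $\psi_D\ge\Delta^*$ beyond it. So these ends attain $\Delta^*$. If instead $\Delta^*=\psi(x^*)$, argue symmetrically with $\varphi(x^*-)\ge\psi(x^*)$.

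To find $x^*$, locate it among the rescaled critical prices by the search above. Between two consecutive ones, each $\varphi_C$ and $\psi_D$ is infinite or is the positive part of an affine function. It remains to intersect two upper envelopes of $O(n)$ lines, which takes $O(n\log(2n))$ operations.
\end{proof}

One query for each pivot would give $\delta'$, but we cannot afford that after every contraction. Old answers can be reused until one of their ends is merged. The next proof limits the number of answers that depend on any one cluster, following the ideas of \cite{Eppstein,Chan}.

\begin{lemma}\label{lem:dynamic}
All values of $\delta'$ needed by the algorithm can be computed with $O(h\log h)$ queries in total, and $O(n\log(2n))$ other operations per query, phase and contraction.
\end{lemma}

\begin{proof}
Regard a contraction as destroying two clusters and creating a new one. At most $2h$ main clusters are created, counting the initial ones. The gain of a walk from $C$ to $D$ equals
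\[
\frac{p_D^*}{p_C^*}\prod_{a=(v,v')}\frac{u_a\,p_v^*}{p_{v'}^*},
\]
where the product runs over its arcs with their original ends and gains. Each factor in the product is at most $1$. This has two consequences.
\begin{enumerate}
\item[(a)] While both ends of an earlier walk exist, there is a current walk of at least the same value. It arises by dropping the arcs that have been deleted.
\item[(b)] If all clusters on a current walk existed at an earlier time, then so did the walk, with the same value.
\end{enumerate}

Let $H=\lfloor\log_2(n+1)\rfloor$. We keep sets $P_0,\dots,P_{H+1}$ of main clusters, not necessarily nested, where $P_0$ contains all of them. At each \emph{level} $k\in\{0,\dots,H\}$, a cluster has a counter, initially zero, and may own a \emph{record}, which is the answer to a query with that cluster as pivot. A new cluster is inserted into all the sets. A destroyed cluster is removed from all the sets, and we delete the records that it owns or of which it is an end.

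To \emph{fill} level $k$, repeat the following while some $M\in P_k\setminus P_{k+1}$ owns no record at level $k$. Store the answer to the query $(M,P_0\setminus P_{k+1})$ as the record of $M$. Add one to the level-$k$ counter of each cluster returned as an end, and insert that cluster into $P_{k+1}$ if its counter reaches $12$.

Whenever $\delta'$ is needed, we process the levels in the order $k=0,\dots,H$. We first fill level $k$. If then $|P_{k+1}|>|P_k|/2$, we \emph{reset} the level: we delete its records, set its counters to zero, empty $P_{k+1}$, and fill the level again. After a reset, $|P_{k+1}|\le2|P_k|/12$. So in the end $|P_{k+1}|\le|P_k|/2$ for all $k$, and $P_{H+1}$ is empty. We report the largest value in any record.

By (a), the reported value is at most $\delta'$. Conversely, take a walk of value $\delta'$ on main clusters, and let $k\le H$ be maximal such that the walk visits some $M\in P_k$. The walk avoids $P_{k+1}$, so $M$ owns a record at level $k$. That level has not been reset since the record was made. During this time $P_{k+1}$ has received every new cluster and has lost only destroyed ones. Hence all clusters on the walk existed and lay outside $P_{k+1}$ when the record was made. By (b), the record has value at least $\delta'$.

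Let $Q$ be the total number of queries and $I$ the total number of insertions into the sets. Each query raises at most two counters, so
\[
I\le2h(H+2)+Q/6.
\]
A query outside a reset is caused by the insertion of its pivot into $P_k$, or by the destruction of an end of its previous record. A cluster is an end of at most $12$ records at each level. So there are at most $I+24h(H+1)$ such queries. A reset makes at most $|P_k|$ queries, which is less than twice the number of clusters that it removes from $P_{k+1}$. So resets make at most $2I$ queries. Altogether
\[
Q\le3I+24h(H+1)\le Q/2+30h(H+2),
\]
and $Q=O(h\log h)$. The remaining work consists of scanning the $O(n\log(2n))$ stored entries.
\end{proof}

\subsection{Work Per Iteration}

\begin{proposition}\label{prop:work}
The algorithm can be implemented with the number of operations stated in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
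By Proposition~\ref{prop:count} and Lemma~\ref{lem:dynamic}, there are $O(h\log h)$ phases, inner iterations and queries. Each spends $O(\kappa\log(2K))$ operations on the curves of main clusters and on the data structure. For a lone bid, $\ell_i$ and $r_i$ take constant time.

The final flow problem has lower and upper bounds at the nodes. The usual reduction to maximum flow adds $O(1)$ nodes and no arc between bids, so every simple path has $O(n)$ arcs. Thus $O(n)$ blocking flows suffice, each costing $O(e\log h)$ operations \cite{ST}. As $e\le m(n+1)$, this fits within both bounds.

For the first term of the minimum, store the contracted network explicitly. A shortest-path computation takes $O(e+h\log h)$ operations \cite{FT}, and the remaining work is $O(e+h)$ per iteration or contraction.

For the second term, we eliminate the bids from the path computations. Call an original arc \emph{active} if it has been contracted or carries flow. Consider the graph on the original nodes that contains all original arcs and the reverses of the active arcs. Its constraints describe exactly the expansions of the price vectors compatible with $f$. Its paths alternate between bids and items. We maintain three kinds of heaps:
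\begin{itemize}
\item for items $j\ne k$, the gains $u_{ik}/u_{ij}$ over the bids $i$ for which $(i,j)$ is active and $(i,k)$ is an arc;
\item for each item $k$, the numbers $u_{ik}\ell_i$ over the lone bids $i$ adjacent to $k$;
\item for each item $j$, the numbers $u_{ij}r_i$ over the lone bids $i$ for which $(i,j)$ is active.
\end{itemize}
The maxima of the first kind define a graph on the $n+1$ items. The maxima of the second kind, and the bounds $\ell_C$ at the representatives, give the initial labels. Dijkstra's algorithm on this graph yields the item prices in \eqref{eq:least} with $O(n^2)$ operations, using the previous item prices as potentials. A lone bid with $p_i>r_i$ has $p_i=p_j/u_{ij}$ for an active arc $(i,j)$, so the minima of the third kind identify the best lone sink.

The path found has $O(n)$ arcs. Projecting it to the clusters and removing cycles gives the augmenting path. The augmentation changes the status of $O(n)$ arcs and the bounds of two clusters. Each change needs $O(n)$ heap updates, for a total of $O(n^2\log h)$ operations. When a jump or a deletion removes the flow from an arc, we charge the updates to the augmentation that made the arc active.

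Queries use the same graph on the items, with only the contracted arcs counted as active. We keep its gains in a matrix, so a query needs $O(n^2)$ operations for its paths. Each bid that is no longer lone stores one of its contracted arcs, which determines its cluster and its weight. A contraction costs $O(n\log h)$ operations.

It remains to bound the work between phases. We scan only the arcs with positive flow to find those to contract or delete. A positive flow that stays unchanged exceeds $h\Delta$ after $O(\log h)$ phases, so these scans cost $O(n\log h)$ per augmentation.

Finally, we keep the lone bids sorted by budget, which also serves for \eqref{eq:lone}. A lone bid with flow in a $\Delta$-equilibrium has $r_i\ge p_i>\theta_{i,0}$ by \eqref{eq:slack}, and so $m_i>z_i\ge\Delta$. Hence a lone bid whose budget is at most the new scale has no flow, and $[\ell_i,r_i]$ is its whole range at both the old and the new scale. Only the other lone bids need updating, at a cost of $O(n\log h)$ each. They have $z_i^*\ge m_i>\Delta$, so each contributes $1$ to the load. The loads sum to $O(h\log h)$, which gives the second bound.
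\end{proof}

\subsection{Bit Complexity}\label{sec:bits}

\begin{lemma}\label{lem:bits}
The algorithm can be run with a symbolic infinitesimal $\eps>0$ at constant overhead. All prices, scales and flows are affine in $\eps$, and all coefficients have bit length polynomial in $h$ and in the largest bit length of an input number.
\end{lemma}

\begin{proof}
Call a number \emph{short} if it is affine in $\eps$ with coefficients of such bit length. Each weight, and each gain of a simple path, is a product of $O(h)$ original gains and their reciprocals. So these numbers, and the coefficients of every affine piece of every $\beta_C$, $\varphi_C$ and $\psi_D$, are short and independent of $\eps$. The rescaled critical prices are short.

In a query, $x^*$ is a rescaled critical price or the intersection of two such pieces, and $\Delta^*$ is zero or the value of a piece at $x^*$. So $\delta$ is short, with a bound that does not depend on earlier scales. Each scale is some $\delta$ divided by $2^t$ with $t=O(h\log h)$. Each flow value is $\Delta$ times an integer of size $O(h\log h)$, since it is at most $2h\Delta$ when a phase starts. Each value $\plo_C(z)$ or $\pup_C(z)$ is a critical price or has the form $(\mu-z)/s$. Each price is such a value times the gain of a path. All these numbers are short.

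The algorithm compares only such numbers or ratios of them. After cross-multiplying, each comparison asks for the sign of a polynomial in $\eps$ of degree at most two. Its lowest nonzero coefficient gives the answer. Any finite part of this symbolic run agrees with the actual run for all sufficiently small $\eps>0$. So the bounds on the actual runs, including those used above, hold for the symbolic run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:work} and Lemma~\ref{lem:bits} give the number of operations and strong polynomiality. By Lemma~\ref{lem:bits}, the final prices are a single affine function of $\eps$, so Proposition~\ref{prop:correct} shows that the output is a competitive equilibrium. For the last claim, the searches take $O(h^2\log h\log^2(2K))$ operations. This is $O(h^3)$ if $K\le h^3$, and $O(K)$ otherwise.
\end{proof}

\subsection{Fisher Markets and Transportation Problems}

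In a linear Fisher market, each good has unit supply and each buyer must spend her budget. As usual, every buyer values some good and every good is valued by some buyer.

\begin{corollary}
An exact equilibrium of a linear Fisher market can be computed in strongly polynomial time with $O\bigl(h\log h\cdot\min\{e+h\log h,\ n^2\log h\}\bigr)$ operations.
\end{corollary}

\begin{proof}
Give each good one segment of length $1$ and marginal cost $0$, so that $\kappa=K=n$. Scale the values so that all positive ones exceed $\sum_im_i$. In an equilibrium of this auction every good sells out, so $p_j\le\sum_im_i$. Hence $\alpha_i>1$ for all $i$, and all budgets are spent.
\end{proof}

We end by showing that even auctions without costs are at least as hard as transportation problems.

\begin{proposition}\label{prop:transport}
Take a feasible transportation problem with integer data, $m$ sources, $n$ sinks and $e'$ edges. With $O(e')$ operations one can construct an auction with $m$ bids, $n$ goods, $e'$ positive values and one segment per good. Any competitive equilibrium of this auction yields an optimal transportation plan after $O(e'\log h)$ further operations.
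\end{proposition}

\begin{proof}
Let the supplies be $a_i\ge1$ and the demands $b_j\ge1$, both with sum $W$. We may assume that the goal is to maximize profit, with integer profits $0\le g_{ij}\le R$ on the edges and $R\ge1$. Put $\tau=1/(8hWR^2)$. Bid $i$ has budget $a_i$ and value $u_{ij}=3(1+\tau g_{ij})$ on each edge. Good $j$ has one segment of length $b_j$ and marginal cost $0$, so it sells out in equilibrium.

Sort the equilibrium prices in decreasing order. Let $J$ be the longest initial run of goods in which consecutive prices have ratio at most $1+\tau R$. A bid that spends on $J$ has no edge to a good outside $J$, since that good would give more bang per buck. By feasibility, the budgets of these bids sum to at most $b(J)$. So $\sum_{j\in J}p_jb_j\le b(J)$, and some price in $J$ is at most $1$. All prices are therefore at most
\[
(1+\tau R)^n\le1+\frac1{4W}.
\]
In particular, $\alpha_i>1$ for all $i$, and all budgets are spent.

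By cancelling cycles, we make the support of the money flow $p_jx_{ij}$ a forest $F$ without changing the total at any node. With dynamic trees \cite{ST}, this takes $O(e'\log h)$ operations. If a set $S$ of bids has neighborhood $\Gamma$ in $F$, then
\[
a(S)\le\sum_{j\in\Gamma}p_jb_j<b(\Gamma)+1.
\]
By integrality and Hall's condition, $F$ supports a feasible plan. This plan is unique and integral, and is found by removing leaves.

We have $\ln u_{ij}\le\ln\alpha_i+\ln p_j$ on all edges, with equality on $F$. So the plan is optimal for the profits $\tau^{-1}\ln(1+\tau g_{ij})$. These lie between $g_{ij}-\tau R^2/2$ and $g_{ij}$. The plan is thus within $W\tau R^2/2<1$ of optimal for the profits $g_{ij}$, and by integrality it is optimal.
\end{proof}

\section{Discussion}

Budgets, the option to keep cash, and separable seller costs can all be handled within the classical time bounds for transportation, up to searches in the cost curves. Since the number of segments enters only through logarithms, a seller can approximate a general convex cost very finely at little expense.

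Our evidence for optimality is relative. Proposition~\ref{prop:transport} transfers any faster auction algorithm to the transportation problem, but it is not an unconditional lower bound. We also give no reduction in the opposite direction, so a faster transportation algorithm would not automatically speed up the auction.

For non-separable costs, Theorem~\ref{thm:irrational} rules out exact rational output, but it says nothing against approximation. It would be interesting to know which families of caps preserve rationality, and whether rounding toward zero gives equally fast algorithms for them.

\end{document}
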